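\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\allowdisplaybreaks

\title{Any two even moments characterize normal convergence\\ on a Wiener chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azmoodeh, Malicet, Mijoule and Poly conjectured that the second and fourth
moments in the Nualart--Peccati theorem can be replaced by any two distinct
even moments. We prove the conjecture in its full generality, with a total
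variation bound that does not depend on the order of the chaos. We also prove
the sharp inequality behind it: if $F$ belongs to a Wiener chaos and $Z$ is
standard Gaussian, then $\|F\|_{2k}/\|Z\|_{2k}$ is nondecreasing in the integer
$k$. The proof applies chaos
decomposition to all Hermite polynomials of $F$ at once.
Combined with Zheng's exchangeable pairs argument, it also applies to Rademacher chaoses with small influences.
\end{abstract}

\section{Introduction}

Throughout, $Z$ is a standard Gaussian variable, and
\[
 \mu_j=\mu_j(F)=\frac{\E[F^{2j}]}{\E[Z^{2j}]}=\frac{\E[F^{2j}]}{(2j-1)!!},
 \qquad j\ge0 .
\]

\subsection{The problem and the known results}

Let $(F_n)$ be a sequence in a fixed Wiener chaos and let $1\le k<l$ be integers.
Consider the implication
\begin{equation}\label{conj}
 \mu_k(F_n)\to1\ \text{ and }\ \mu_l(F_n)\to1
 \quad\Longrightarrow\quad F_n\to Z\ \text{ in law}.
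\end{equation}
The following cases are known.
\begin{itemize}
\item The case $(k,l)=(1,2)$ is the fourth moment theorem of Nualart and Peccati
\cite{NuP}. Nourdin and Peccati \cite{NP09} made it quantitative.
\item Azmoodeh, Malicet, Mijoule and Poly \cite{AMMP} proved \eqref{conj} for
$k=1$ and every $l$, for eigenfunctions of a general class of diffusion
generators. They conjectured that \eqref{conj} holds in that class for all $k<l$.
\item Naganuma \cite{Nag} proved \eqref{conj} for $k=2$ and every $l$, and for
$k=3$ and some values of $l$.
\end{itemize}
To our knowledge, the case $k=3$ was not complete and no case with $k\ge4$ was
known. We prove all cases.

\subsection{Results}

Let $L$ be a self-adjoint Markov generator on the $L^2$ space of a probability
measure, and assume $L^2=\bigoplus_{j\ge0}\ker(L+j)$. We call $F$ a \emph{chaos
variable of order $p\ge1$} if
\begin{equation}\label{chaos}
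 LF=-pF\qquad\text{and}\qquad
 F^m\in\bigoplus_{j\le mp}\ker(L+j)\quad\text{for all }m\ge0 .
\end{equation}
In particular, all moments of $F$ are finite. Put $\Gamma(F)=\frac12L(F^2)-FLF$.
We call $F$ \emph{diffusive} if $L$ is a diffusion generator, so that
\begin{equation}\label{chain}
 L\phi(F)=\phi'(F)LF+\phi''(F)\Gamma(F),\qquad
 p\,\E[F\phi(F)]=\E[\phi'(F)\Gamma(F)]
\end{equation}
for polynomials $\phi$ and for $\phi\in C_b^2$. This covers the eigenfunctions
with nonzero eigenvalue in every ``(a)--(b)--(c) structure'' of \cite{AMMP}. In
particular it covers all multiple Wiener--It\^o integrals and all Laguerre
chaoses. Set
\[
 \cD_{k,l}(F)=\frac{\mu_l-1}{l}-\frac{\mu_k-1}{k},\qquad
 C_k=\frac{(k+1)\,(2k-1)!!}{(k-1)!}.
\]

\begin{thm}\label{main}
Let $F$ be a diffusive chaos variable of any order and any variance, and let
$1\le k<l$. Then $\cD_{k,l}(F)\ge0$ and
\begin{equation}\label{tv}
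 d_{\rm TV}(F,Z)\le 2\sqrt{C_k\,\cD_{k,l}(F)} .
\end{equation}
Moreover,
\begin{equation}\label{mono}
 \frac{\|F\|_{2k}}{\|Z\|_{2k}}\le\frac{\|F\|_{2l}}{\|Z\|_{2l}},
\end{equation}
with equality if and only if $F$ is zero or a centred Gaussian variable.
\end{thm}

For $(k,l)=(1,2)$ and $\E[F^2]=1$, \eqref{tv} is the Nourdin--Peccati bound
$\frac2{\sqrt3}\sqrt{\E[F^4]-3}$. We have not tried to optimize $C_k$. The
constant in \eqref{mono} is optimal in every Wiener chaos, as normalized sums of
independent copies of one element show.

\begin{cor}\label{cor}
The conjecture of \cite{AMMP} is true. More precisely:
\begin{enumerate}
\item[(i)] Let $F_n$ be diffusive chaos variables, whose orders may depend on $n$.
If $\mu_k(F_n)\to1$ and $\mu_l(F_n)\to1$ for some $1\le k<l$, then $F_n\to Z$ in
total variation.
\item[(ii)] Fix $p\ge2$ and a set $S$ of positive integers. The conditions
$\E[F_n^s]\to\E[Z^s]$, $s\in S$, imply $F_n\to Z$ in law for every sequence in
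the $p$th Wiener chaos if and only if $S$ contains at least two even numbers.
\end{enumerate}
\end{cor}

In a fixed eigenspace of an (a)--(b)--(c) structure, the converse of (i) is
standard, because convergence in law implies that all moments are bounded
\cite[Lemma 2.1]{AMMP}.

Without the chain rule we use an exchangeable pair. Let $(X_t)$ be the stationary
reversible process generated by $L$, and write $F=F(X_0)$ and $F_t=F(X_t)$. Put
\[
 \rho_l(F)=\liminf_{t\downarrow0}\frac1{pt}\,
 \E\big[(F_t-F)^4(1+F^2+F_t^2)^{l-2}\big].
\]

\begin{thm}\label{jump}
For every chaos variable $F$, diffusive or not, and all $1\le k<l$,
\[
 (\mu_2-\mu_1^2)+(\mu_1-1)^2\le C_k\,\cD_{k,l}(F)+C'_l\,\rho_l(F),
\]
where $C_l'$ depends only on $l$.
\end{thm}

For example, let $(Y_i)$ be independent symmetric signs. For a symmetric kernel
$f\in\ell^2(\mathbb N^p)$ that vanishes on diagonals, let
\[
 Q_p(f)=\sum f(i_1,\dots,i_p)Y_{i_1}\cdots Y_{i_p},\qquad
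 \cM(f)=\sup_i\|f(i,\cdot)\|_{\ell^2}^2 .
\]

\begin{cor}\label{rad}
Let $F_{j,n}=Q_{p_j}(f_{j,n})$, $1\le j\le d$, with $\cM(f_{j,n})\to0$. Suppose
that, for each $j$, two distinct even moments of $F_{j,n}$ of positive order
converge to those of $Z$. Suppose also that $\E[F_{i,n}F_{j,n}]\to\Sigma_{ij}$ for
$i\neq j$, and put $\Sigma_{jj}=1$. Then $(F_{1,n},\dots,F_{d,n})$ converges in law
to the centred Gaussian vector with covariance $\Sigma$.
\end{cor}

\subsection{Method}

For non-diffusive variables we adapt the argument of Zheng \cite{Zheng}, which builds on
\cite{NZ,DVZ} and on the spectral viewpoint of \cite{Ledoux,ACP}. One computes the
small-time increments of the exchangeable pair $(F,F_t)$ in two ways.
Exchangeability expresses them through moments of $F$, up to an error of fourth
order in $F_t-F$. The finite chaos expansion of $F^2$ bounds them, without any
product formula.

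For diffusive variables the chain rule takes the place of exchangeability. In both
cases we treat all Hermite polynomials $H_m(F)$ simultaneously. The result is a
positive semidefinite matrix, linear in the moments of $F$, \emph{all of whose
entries vanish when $F$ is standard Gaussian} (Section 2). Up to positive factors,
its diagonal entries are the polynomial inequalities used in \cite{AMMP}. The plan
of writing a combination of two moments as a positive combination of such
inequalities also comes from \cite{AMMP,Nag}. The diagonal alone is not enough
(Remark \ref{example}). Section 3 shows that the whole matrix is, and Section 4
deduces the results above.

\section{A positive semidefinite matrix}

Let $H_m$ be the monic Hermite polynomials, so that
$\sum_m H_m(x)s^m/m!=e^{sx-s^2/2}$ and $xH_m'-H_m''=mH_m$. Let $F$ be a chaos
variable of order $p$ and put $\cN=-L/p$. Define
\[
 M_{mm'}=\E\big[H_m(F)\,(m\wedge m'-\cN)\,H_{m'}(F)\big],\qquad m,m'\ge0 .
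\]

\begin{lem}\label{psd}
The matrix $\big((m\vee m')M_{mm'}\big)_{m,m'\ge0}$ is positive semidefinite.
\end{lem}

\begin{proof}
The row and column with index $0$ vanish, so let $m,m'\ge1$. Let $u_{j,m}$ be the
projection of $H_m(F)$ on $\ker(L+j)$. By \eqref{chaos}, $u_{j,m}=0$ when $j>mp$.
Put $\phi_j(m)=\big(1-\frac{j}{mp}\big)_+$, which is nondecreasing in $m$. Then
\begin{align*}
 (m\vee m')M_{mm'}
 &=\sum_{j\ge0}(m\vee m')\Big(m\wedge m'-\frac jp\Big)_+\E[u_{j,m}u_{j,m'}]\\
 &=\sum_{j\ge0}mm'\,\big(\phi_j(m)\wedge\phi_j(m')\big)\,\E[u_{j,m}u_{j,m'}].
\end{align*}
Hence, for every finitely supported real sequence $\xi$,
\[
 \sum_{m,m'}\xi_m\xi_{m'}(m\vee m')M_{mm'}
 =\sum_{j\ge0}\int_0^1\E\Big[\Big(\sum_{m\ge1:\ \phi_j(m)>s}m\,\xi_m u_{j,m}\Big)^2\Big]ds\ge0 .
 \qedhere
\]
\end{proof}

Next we express $M_{mm'}$ through moments. Define the polynomials
\[
 W_{mm'}(x)=(m\wedge m')H_m(x)H_{m'}(x)-x\int_0^xH_m'(y)H_{m'}'(y)\,dy .
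\]

\begin{lem}\label{pair}
For $l\ge2$ and $m,m'\le l$ we have $|M_{mm'}-\E W_{mm'}(F)|\le C(l)\rho_l(F)$.
If $F$ is diffusive, then $M_{mm'}=\E W_{mm'}(F)$.
\end{lem}

\begin{proof}
Let $Q=H_m$, $R=H_{m'}$ and $U(x)=\int_0^xQ'R'$. Then
\[
 M_{mm'}-\E W_{mm'}(F)=\E[FU(F)]-\E[Q(F)\cN R(F)].
\]
For any polynomials $g,h$, exchangeability gives, as $t\downarrow0$,
\[
 \frac{\E\big[(g(F_t)-g(F))(h(F_t)-h(F))\big]}{2pt}
 =\frac{\E\big[g(F)(1-e^{tL})h(F)\big]}{pt}
 \longrightarrow\E[g(F)\cN h(F)].
\]
Apply this to $(g,h)=(Q,R)$ and to $(g,h)=(U,x)$, and recall that $\cN F=F$. The
first claim then follows from the identity
\begin{multline*}
 (y-x)(U(y)-U(x))-(Q(y)-Q(x))(R(y)-R(x))\\
 =\frac12\int_x^y\!\!\int_x^y(Q'(s)-Q'(s'))(R'(s)-R'(s'))\,ds\,ds',
\end{multline*}
whose right side is at most $C(l)(y-x)^4(1+x^2+y^2)^{l-2}$ in absolute value.

If $F$ is diffusive, \eqref{chain} gives $L(QR)-QLR-RLQ=2Q'R'\Gamma(F)$, with all
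polynomials evaluated at $F$. Taking expectations,
$\E[Q(F)\cN R(F)]=\E[U'(F)\Gamma(F)]/p=\E[FU(F)]$.
\end{proof}

We now change variables. Let $\Lambda$ be the linear functional on $\mathbb R[v]$
with $\Lambda(v^j)=\mu_j(F)$. If $P$ is an even polynomial, then
$\E P(\sqrt v\,Z)$ is a polynomial in $v$, and $\Lambda$ maps it to $\E P(F)$. When
$m\equiv m'\pmod 2$ the polynomial $W_{mm'}$ is even, and we set
\[
 V_{mm'}(v)=\E\,W_{mm'}(\sqrt v\,Z).
\]
For $l\ge2$, let $\cC_l\subset\mathbb R[v]$ be the convex cone of finite sums of
polynomials
\begin{equation}\label{gen}
 \sum_{m,m'}\xi_m\xi_{m'}(m\vee m')V_{mm'},
\end{equation}
where $\xi$ is real and supported on indices in $\{0,\dots,l\}$ of a single parity.
Lemmas \ref{psd} and \ref{pair} give the following.

\begin{prop}\label{transfer}
Let $P\in\cC_l$. Then $\Lambda(P)\ge0$ for every diffusive chaos variable, and
$\Lambda(P)\ge-C(P,l)\rho_l(F)$ for every chaos variable.
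\end{prop}

\section{The algebraic theorem}

Fix $l\ge2$, and write $P\succeq P'$ when $P-P'\in\cC_l$. Put
\[
 \e=v-1,\qquad \tau_j=jv^{j+1}-(j+1)v^j+1 .
\]
In particular $\tau_1=\e^2$.

\begin{thm}\label{alg}
We have $\tau_1\succeq0$, and
$\displaystyle \tau_{K+1}\succeq\frac{K+1}{2K+1}\,\tau_K$ for $1\le K\le l-2$.
\end{thm}

In the rest of this section $1\le K\le l-2$. We first test the matrix on the Hermite
coefficients of $x^{K+2}$. We then simplify the remainder with the diagonal entries,
expand the result in $\tau_1,\dots,\tau_K$, and conclude by induction.

\subsection{The entries}

We use the convention $1/q!=0$ for negative integers $q$. For $n\ge0$ and
$i\in\mathbb Z$ let
\[
 b_{n,i}=4^{-n}\binom{2n}{n+i}=[z^i]\Big(\frac12+\frac z4+\frac1{4z}\Big)^n,
 \qquad c_n=b_{n,0},\qquad d_n=b_{n,1}.
\]
We will use the elementary relations
\begin{equation}\label{cd}
 d_n=\frac n{n+1}c_n,\qquad 2c_{n+1}=\frac{2n+1}{n+1}c_n=c_n+d_n,\qquad
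 \sum_{n\ge0}c_nt^n=(1-t)^{-1/2}.
\end{equation}

\begin{lem}\label{entries}
Let $m\equiv m'\pmod2$, $N=\frac{m+m'}2-1$ and $i=\frac{|m-m'|}2+1$. Then
\[
 V_{mm'}=m!\,m'!\sum_{n\ge0}\frac{2^n\,b_{n,i}}{n!\,(N-n)!}\,\e^{n+1}.
\]
\end{lem}

\begin{proof}
Assume $m\le m'$, and evaluate all polynomials at $x=\sqrt v\,Z$. Two Gaussian
integrations by parts give
\[
 \E\Big[x\int_0^xH_m'H_{m'}'\Big]=v\,\E[H_m'H_{m'}']
 =\E[(xH_m'-vH_m'')H_{m'}]=\E[(mH_m-\e H_m'')H_{m'}].
\]
So $V_{mm'}=\e\,\E[H_m''H_{m'}]$. If $m\le1$, then $N<i$ and both sides of the claim
vanish. Otherwise $H_m''=m(m-1)H_{m-2}$, with $m-2=N-i$ and $m'=N+i$. The claim
follows by extracting the coefficient of $s^{N-i}t^{N+i}$ in
\[
 \E\big[e^{sx-s^2/2}e^{tx-t^2/2}\big]=\exp\big(st+\e(s+t)^2/2\big).\qedhere
\]
\end{proof}

Define
\[
 G_N=\sum_{n}\binom Nn\frac{2^nc_n}{n+1}\e^{n+1},\qquad
 \Delta_N=G_N-G_{N-1}=\sum_{n\ge1}\binom{N-1}{n-1}\frac{2^nc_n}{n+1}\e^{n+1}.
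\]
Then $N\Delta_N=\sum_n\binom Nn2^nd_n\e^{n+1}$. By Lemma \ref{entries}, this is a
positive multiple of $V_{N+1,N+1}$. Therefore
\begin{equation}\label{diag}
 \Delta_N\succeq0\qquad(1\le N\le l-1).
\end{equation}
In particular $\tau_1=2\Delta_1\succeq0$.

\subsection{Testing on a monomial}

\begin{lem}\label{edge}
Let $R_K=\sum_{n+r=K}\binom Kn(c_nd_r+d_nc_r)\,\e^{n+1}$. Then
\[
 \Psi_K:=2c_{K+1}\,\e v^{K+1}-c_K\,\e v^K-R_K\succeq0 .
\]
\end{lem}

\begin{proof}
Take $\xi_{K+2-2a}=1/\big(2^aa!\,(K+2-2a)!\big)$ for $0\le a\le(K+2)/2$. These are the
Hermite coefficients of $x^{K+2}/(K+2)!$. By Lemma \ref{entries}, the polynomial
\eqref{gen} equals
\[
 \Phi=\sum_{n+r=K+1}\frac{2^n\e^{n+1}}{n!}
 \sum_{a,a'\ge0}\frac{K+2-2(a\wedge a')}{2^{a+a'}a!\,a'!\,(r-a-a')!}\;b_{n,|a-a'|+1}.
\]
No upper limit on $a,a'$ is needed, because a nonzero term has
$|a-a'|+1\le n\le K+1-a-a'$, and so $2(a\vee a')\le K$. The trinomial theorem gives
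\begin{align*}
 \sum_{a-a'=j}\frac{1}{2^{a+a'}a!\,a'!\,(r-a-a')!}&=\frac{2^r}{r!}\,b_{r,j},\\
 \sum_{a-a'=j}\frac{2(a\wedge a')}{2^{a+a'}a!\,a'!\,(r-a-a')!}
 &=\frac{2^r}{r!}\,\frac r2\,b_{r-1,|j|+1}.
\end{align*}
The second identity follows from the first by lowering the smaller of $a,a'$ by one.
Here and below, terms with a factor $r$ are zero when $r=0$. Thus
\begin{equation}\label{Phi}
 \Phi=\sum_{n+r=K+1}\frac{2^{K+1}\e^{n+1}}{n!\,r!}\Big((K+2)I-\frac r2J\Big),
\end{equation}
where $I=\sum_{j\in\mathbb Z}b_{r,j}b_{n,|j|+1}$ and
$J=\sum_{j\in\mathbb Z}b_{r-1,|j|+1}b_{n,|j|+1}$.

By Vandermonde's identity, $\sum_{i\in\mathbb Z}b_{r-1,i}b_{n,i}=c_K$. Hence
\begin{equation}\label{J}
 J=c_K-c_nc_{r-1}-d_nd_{r-1}.
\end{equation}
To compute $I$, let $\Sigma_1=\sum_{j\ge0}b_{r,j}b_{n,j+1}$ and
$\Sigma_2=\sum_{j\ge0}b_{r,j+1}b_{n,j}$. Vandermonde's identity gives
$\Sigma_1+\Sigma_2=d_{K+1}$. From $b_{n,j+1}=\frac{n-j}{n+j+1}b_{n,j}$ we get
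\begin{align*}
 b_{r,j}b_{n,j+1}-b_{r,j+1}b_{n,j}
 &=\frac{(n-r)(2j+1)\,b_{r,j}b_{n,j}}{(n+j+1)(r+j+1)}\\
 &=\frac{n-r}{n+r+1}\big(b_{r,j}b_{n,j}-b_{r,j+1}b_{n,j+1}\big).
\end{align*}
This telescopes to $\Sigma_1-\Sigma_2=\frac{n-r}{K+2}c_nc_r$. Since
$I=2\Sigma_1-c_rd_n$, the relations \eqref{cd} yield
\begin{align}
 (K+2)I&=(K+1)c_{K+1}-rc_r\,\frac{2n+1}{n+1}c_n\notag\\
 &=(K+1)c_{K+1}-\frac r2(c_{r-1}+d_{r-1})(c_n+d_n).\label{I}
\end{align}
By \eqref{J} and \eqref{I}, the bracket in \eqref{Phi} equals
\[
 (K+1)c_{K+1}-\frac r2\big(c_K+c_nd_{r-1}+d_nc_{r-1}\big).
\]
Summing with the binomial theorem, we obtain $\Phi=\frac{2^K}{K!}\Psi_K$.
\end{proof}

\begin{rem}\label{example}
Up to positive factors, $\Psi_1,\Psi_2,\Psi_3$ are $v\e^2$, $v^2\e^2$ and
$(35v^3+3v)\e^2$. So $\tau_4=(1+2v+3v^2+4v^3)\e^2$ belongs to $\cC_5$, which settles the
case of the eighth and tenth moments. The diagonal entries do not give this, because
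the unique expansion $7\tau_4=32\Delta_4+72\Delta_3+40\Delta_2-4\Delta_1$ has a negative
coefficient.
\end{rem}

\subsection{Simplifying the remainder}

Let $\theta$ be uniform on $[0,\pi]$ and let $\alpha_a=\E[\cos^a\theta]$. Thus
$\alpha_{2m}=c_m$ and $\alpha_{2m+1}=0$. Let
$\beta_a=\alpha_a+\alpha_{a+1}=c_{\lceil a/2\rceil}$, which is nonincreasing in $a$.

\begin{lem}\label{line}
For every integer $a\ge0$, we have
$K\beta_a+\alpha_{a+1}\ge d_K\big(3K+\frac23-2a\big)$.
\end{lem}

\begin{proof}
For $s>0$, the difference $c_{m+1}^2(m+1+s)-c_m^2(m+s)$ has the sign of
$m(1-4s)+1-3s$. So $c_m^2(m+\frac14)$ is increasing and $c_m^2(m+\frac13)$ is
nonincreasing. Comparing the two sequences at the index $m\vee K$ gives
$c_m^2(m+\frac13)\ge c_K^2(K+\frac14)$ for all $m\ge0$. Equivalently,
\begin{equation}\label{wallis}
 \frac{c_m}{d_K}\ge\frac{K+1}{K}\cdot\frac{2\sqrt{K+1/4}}{\sqrt y},
 \qquad y=4m+\tfrac43 .
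\end{equation}
By the AM--GM inequality, $2z^{3/2}/\sqrt y\ge3z-y$ for all $z>0$.

Suppose $a=2m$. The left side of the claim is $Kc_m$, and $y=2a+\frac43$. We have
\[
 (K+1)^2(K+\tfrac14)-(K+\tfrac23)^3=\tfrac14K^2+\tfrac16K-\tfrac5{108}>0.
\]
So \eqref{wallis} and the choice $z=K+\frac23$ give $Kc_m/d_K\ge3z-y=3K+\frac23-2a$.

Suppose $a=2m-1$. The left side is $(K+1)c_m$, and $y=2a+\frac{10}3$. We have
$(K+1)^4/K^2\ge K^2+4K+6$ and
\[
 (K^2+4K+6)(K+\tfrac14)-(K+\tfrac43)^3=\tfrac14K^2+\tfrac53K-\tfrac{47}{54}>0.
\]
So the choice $z=K+\frac43$ gives $(K+1)c_m/d_K\ge3z-y=3K+\frac23-2a$.
\end{proof}

\begin{lem}\label{smooth}
We have $R_K\succeq d_KS_K$, where
\[
 S_K=\sum_{n=0}^K\binom Kn\frac{c_n}{n+1}\Big(1+2n+\frac{n(n-1/3)}K\Big)\e^{n+1}.
\]
\end{lem}

\begin{proof}
The numbers $b_{r,j}$ are the Fourier coefficients of $2^{-r}(1+\cos\theta)^r$. Hence
\[
 d_r=2^{-r}\sum_a\binom ra\alpha_{a+1},\qquad c_r+d_r=2^{-r}\sum_a\binom ra\beta_a .
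\]
Also $c_nd_r+d_nc_r=\frac{c_n}{n+1}d_r+d_n(c_r+d_r)$. Using
$\binom Kn\binom{K-n}a=\binom Ka\binom{K-a}n$, we find
\[
 R_K=2^{-K}\sum_{a=0}^K\binom Ka\alpha_{a+1}G_{K-a}
 +2^{-K}\sum_{a=0}^{K-1}\binom Ka\beta_a\,(K-a)\Delta_{K-a}.
\]
Let $A$ have the binomial law $\mathrm{Bin}(K-1,\frac12)$. By Pascal's rule, the first
term equals $\frac12\E[\alpha_{A+1}G_{K-A}+\alpha_{A+2}G_{K-1-A}]$. The second term equals
$\frac12\E[K\beta_A\Delta_{K-A}]$. Therefore
\begin{equation}\label{RK}
 R_K=\tfrac12\,\E[\beta_{A+1}G_{K-1-A}]
 +\tfrac12\,\E\big[(K\beta_A+\alpha_{A+1})\Delta_{K-A}\big].
\end{equation}
Comparing the coefficients of $\e$ gives $\frac12\E[\beta_{A+1}]=d_K$. Let $A'$ be an
independent copy of $A$. Since $\beta$ is nonincreasing, \eqref{diag} shows that
\[
 \E[\beta_{A+1}G_{K-1-A}]-\E[\beta_{A+1}]\,\E[G_{K-1-A}]
 =\tfrac12\E\big[(\beta_{A+1}-\beta_{A'+1})(G_{K-1-A}-G_{K-1-A'})\big]\succeq0 .
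\]
We apply this to the first term of \eqref{RK}, and we apply Lemma \ref{line} and
\eqref{diag} to the second. This gives
\begin{equation}\label{RK2}
 d_K^{-1}R_K\succeq\E[G_{K-1-A}]+\tfrac12\,\E\big[(3K+\tfrac23-2A)\Delta_{K-A}\big].
\end{equation}
For $0\le q\le K-1$,
\[
 \PP(A=a)\,2^q\binom{K-1-a}q=\binom{K-1}q\,
 \PP\big(\mathrm{Bin}(K-1-q,\tfrac12)=a\big).
\]
Use this with $q=n$ and with $q=n-1$. The coefficient of $\frac{c_n}{n+1}\e^{n+1}$ on
the right side of \eqref{RK2} is then
\[
 \binom{K-1}n+\binom{K-1}{n-1}\Big(3K+\frac23-(K-n)\Big)
 =\binom Kn\Big(1+2n+\frac{n(n-1/3)}K\Big).\qedhere
\]
\end{proof}

\subsection{A recursion}

Put
\[
 B_j=\frac{v^{j+1}-1}{j+1}=\sum_n\binom jn\frac{\e^{n+1}}{n+1},\qquad
 t_j=\frac{\tau_j}{j+1}=\e v^j-B_j=\sum_n\binom jn\frac{n\,\e^{n+1}}{n+1}.
\]

\begin{lem}\label{rec}
We have
\[
 \frac{2K+1}{K+1}\,\tau_{K+1}-\tau_K\succeq\sum_{j=1}^K\sigma_jt_j
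\]
for some real numbers $\sigma_j$ that satisfy
\[
 \sigma_j\ge s_j:=c_jc_{K-j}\Big(\frac{2j}3-\frac K{2(K-j)-1}\Big).
\]
\end{lem}

\begin{proof}
Lemmas \ref{edge} and \ref{smooth} give
$2c_{K+1}\e v^{K+1}-c_K\e v^K\succeq d_KS_K$. Subtract
$d_KB_K=(2c_{K+1}-c_K)B_K$ from both sides, and multiply by $(K+1)/c_K$. Since
$\e v^{K+1}-B_K=\tau_{K+1}/(K+1)$, we get
\[
 \frac{2K+1}{K+1}\,\tau_{K+1}-\tau_K\succeq K(S_K-B_K).
\]
By the definition of $S_K$,
\begin{equation}\label{SB}
 K(S_K-B_K)=\sum_{n=1}^K\binom Kn
 \Big[\Big(2K-\frac13\Big)c_n+nc_n-K\,\frac{1-c_n}n\Big]\frac{n\,\e^{n+1}}{n+1}.
\end{equation}

Let $w_j=c_jc_{K-j}$ for $0\le j\le K$, and let $w_{K+1}=0$. Extract the coefficient
of $t^Ky^n$ in
\[
 (1-t)^{-1/2}\big(1-t(1+y)\big)^{-1/2}=\sum_nc_n(ty)^n(1-t)^{-n-1}.
\]
This gives
\begin{equation}\label{w1}
 \binom Knc_n=\sum_jw_j\binom jn,\qquad\text{and in particular }\sum_jw_j=1.
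\end{equation}
Now use $n\binom jn=j\big[\binom jn-\binom{j-1}n\big]$. For $n\ge1$, \eqref{w1} and
\eqref{cd} give
\begin{align}
 \binom Kn nc_n&=\sum_{j=1}^K\big(jw_j-(j+1)w_{j+1}\big)\binom jn
 =-\sum_{j=1}^K\frac{Kw_j}{2(K-j)-1}\binom jn,\label{w2}\\
 \binom Kn\frac{1-c_n}n&=\sum_{h=0}^K\frac{w_h}n\Big[\binom Kn-\binom hn\Big]
 =\sum_{j=1}^K\Big(\frac1j\sum_{h=0}^{j-1}w_h\Big)\binom jn .\label{w3}
\end{align}
Substituting \eqref{w1}--\eqref{w3} into \eqref{SB}, we obtain
$K(S_K-B_K)=\sum_{j=1}^K\sigma_jt_j$ with
\begin{equation}\label{sigma}
 \sigma_j=\Big(2K-\frac13-\frac K{2(K-j)-1}\Big)w_j-\frac Kj\sum_{h=0}^{j-1}w_h .
\end{equation}

It remains to bound the last sum. For $0\le h<j\le K$,
\[
 \frac{c_{K-h}}{c_{K-j}}=\prod_{m=K-j+1}^{K-h}\frac{2m-1}{2m}
 \le\prod_{m=K-j+1}^{K-h}\frac{m+K+h-1}{m+K+h}=1-\frac{j-h}{2K}.
\]
The coefficients of $t^{j-1}$ in $(1-t)^{-3/2}$ and in $(1-t)^{-5/2}$ are
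\[
 \sum_{h<j}c_h=2jc_j\qquad\text{and}\qquad\sum_{h<j}(j-h)c_h=\tfrac23\,j(2j+1)c_j .
\]
Hence $\frac Kj\sum_{h<j}w_h\le\big(2K-\frac{2j+1}3\big)w_j$. Together with
\eqref{sigma}, this gives $\sigma_j\ge s_j$.
\end{proof}

\subsection{Proof of Theorem \ref{alg}}

We already know that $\tau_1\succeq0$. We argue by induction on $K$. Assume that
$\tau_{j+1}\succeq\frac{j+1}{2j+1}\tau_j$ for $1\le j<K$. Then $t_j\succeq0$ for
$1\le j\le K$. For $1\le j<K$ we also have
\[
 t_{j+1}\succeq\frac{(j+1)^2}{(2j+1)(j+2)}\,t_j\succeq\frac49\,t_j,
\]
because $9(j+1)^2-4(2j+1)(j+2)=(j-1)^2$. So
$0\preceq t_j\preceq(9/4)^{K-j}t_K$. By Lemma \ref{rec}, it is enough to prove the
numerical inequality
\begin{equation}\label{num}
 \sum_{j=1}^{K-1}\Big(\frac94\Big)^{K-j}\max(-s_j,0)\le s_K=\frac53Kc_K .
\end{equation}
This is trivial for $K=1$, so let $K\ge2$.

The term $j=K-1$ has $s_{K-1}=-\frac{K+2}6c_{K-1}$. Since $c_{K-1}\le\frac43c_K$, it
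contributes at most $\frac{K+2}2c_K\le Kc_K$.

For the other terms put $i=K-j\ge2$. Then $s_j\ge0$ if and only if $j(4i-5)\ge3i$.
This holds when $j\ge2$, and also when $j=1$ and $i\ge5$. The only remaining
negative terms therefore have $j=1$ and $K\in\{3,4,5\}$:
\[
\begin{array}{c|ccc}
 K&3&4&5\\ \hline
 -s_1&1/16&1/48&5/768\\
 -(9/4)^{K-1}s_1&81/256&243/1024&10935/65536
\end{array}
\]
Each entry in the last row is less than $\frac13$. On the other hand, $Kc_K$ is
increasing, so $\frac23Kc_K\ge\frac58$ for $K\ge3$. This proves \eqref{num}, and
with it the theorem. \qed

\section{Proofs of the main results}

Let $1\le k<l$. By Theorem \ref{alg}, $\tau_j\succeq0$ for $1\le j\le l-1$, and
$\tau_k\succeq\frac{k!}{(2k-1)!!}\tau_1$. Telescoping gives
\[
 \frac{v^l-1}l-\frac{v^k-1}k=\sum_{j=k}^{l-1}\frac{\tau_j}{j(j+1)}
 \succeq\frac{\tau_k}{k(k+1)}\succeq\frac{(v-1)^2}{C_k}.
\]
The functional $\Lambda$ maps the left side to $\cD_{k,l}(F)$. It maps $(v-1)^2$ to
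\[
 \mu_2-2\mu_1+1=(\mu_2-\mu_1^2)+(\mu_1-1)^2 .
\]
So Proposition \ref{transfer} proves \textbf{Theorem \ref{jump}}. For diffusive $F$,
it gives
\begin{equation}\label{key}
 0\le\mu_2-2\mu_1+1\le C_k\,\cD_{k,l}(F).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The passage from \eqref{key} to \eqref{tv} follows \cite{NP09,ACP}. Let
$\gamma=\Gamma(F)/p-1$, so that $(2-\cN)H_2(F)=2\gamma$. The variable $H_2(F)$ lies in
a spectral subspace on which $0\le2-\cN\le2$. Since $V_{22}=2\e^2$,
\[
 4\,\E[\gamma^2]\le2M_{22}=2\Lambda(V_{22})=4(\mu_2-2\mu_1+1).
\]
Let $h$ be smooth and compactly supported, with values in $[0,1]$. Stein's equation
$\phi'(x)-x\phi(x)=h(x)-\E h(Z)$ has a solution $\phi\in C_b^2$ with
$\|\phi'\|_\infty\le2$; see \cite[Chapter 3]{NPbook}. By \eqref{chain},
\[
 |\E h(F)-\E h(Z)|=|\E[\phi'(F)\gamma]|\le2\sqrt{\E[\gamma^2]} .
\]
Such functions $h$ determine the total variation distance, so \eqref{key} gives
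\eqref{tv}.

For \eqref{mono}, let $F\neq0$ and rescale $F$ so that $\mu_k=1$. Then
$\cD_{k,l}(F)=(\mu_l-1)/l$. So $\mu_l\ge1$, which is \eqref{mono}. If equality holds,
then \eqref{tv} shows that the rescaled variable has the law of $Z$. The converse is
clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i), and the ``if'' part of (ii), follow from \eqref{tv}. Suppose that $S$
contains at most one even number. Let $F=cZ_1\cdots Z_p$, where the $Z_i$ are
independent standard Gaussian variables. Then $F$ lies in the $p$th Wiener chaos, is
symmetric, and is not Gaussian. For a suitable $c>0$ it satisfies $\E[F^s]=\E[Z^s]$
for all $s\in S$. The constant sequence $F_n=F$ is then a counterexample.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rad}]
We use the coupling of \cite{Zheng}, in which each sign is resampled at rate one. The
eigenspaces of the generator are the Rademacher chaoses. Let $F=Q_p(f)$, and suppose
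first that $f$ has finite support. Then \eqref{chaos} holds because $F^m$ is a
polynomial of degree at most $mp$. Let $F^{(i)}$ be $F$ with the sign $Y_i$ reversed.
The probability that two relevant signs are resampled before time $t$ is $O(t^2)$, so
\[
 \rho_l(F)=\frac1{2p}\sum_i\E\big[(F^{(i)}-F)^4\big(1+F^2+(F^{(i)})^2\big)^{l-2}\big].
\]
We have $\|F^{(i)}-F\|_2^2=4p\cdot p!\,\|f(i,\cdot)\|_{\ell^2}^2$. Bonami's inequality
states that $\|g\|_q\le(q-1)^{p/2}\|g\|_2$ for $q\ge2$ and $g$ of degree at most $p$
\cite[Chapter 9]{OD}. Together with the Cauchy--Schwarz inequality, it gives
$\rho_l(F)\le C(p,l)\cM(f)(1+\mu_1)^{l-1}$. By Theorem \ref{jump},
\begin{equation}\label{radb}
 (\mu_2-\mu_1^2)+(\mu_1-1)^2\le C_k\cD_{k,l}(F)+C'(p,l)\,\cM(f)(1+\mu_1)^{l-1}.
\end{equation}
Truncating a kernel does not increase $\cM$, and the truncated sums converge in every
$L^q$ with $q<\infty$. So \eqref{radb} holds for all kernels.

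Apply this to $F_{j,n}$. The variances are bounded, because an even moment converges.
Hence the right side of \eqref{radb} tends to $0$. By \cite[Lemma 3.1]{Zheng},
$\mu_2-\mu_1^2\ge-C(p)\mu_1\cM(f)$. It follows that $\E[F_{j,n}^2]\to1$ and
$\E[F_{j,n}^4]\to3$ for each $j$.

Finally, a vector of Rademacher chaoses of fixed orders is asymptotically Gaussian if
its covariance matrix converges and the maximal influences and fourth cumulants of its
components tend to zero. This is \cite[Theorem 1.1]{DK} for $d=1$ and
\cite[Theorem 1.1]{Zheng} for $d\ge2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} E. Azmoodeh, S. Campese and G. Poly, Fourth moment theorems for Markov
diffusion generators, \emph{J. Funct. Anal.} 266 (2014), 2341--2359.

\bibitem{AMMP} E. Azmoodeh, D. Malicet, G. Mijoule and G. Poly, Generalization of the
Nualart--Peccati criterion, \emph{Ann. Probab.} 44 (2016), 924--954. arXiv:1305.6579.

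\bibitem{DK} C. D\"obler and K. Krokowski, On the fourth moment condition for
Rademacher chaos, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019).

\bibitem{DVZ} C. D\"obler, A. Vidotto and G. Zheng, Fourth moment theorems on the
Poisson space in any dimension, \emph{Electron. J. Probab.} 23 (2018).

\bibitem{Ledoux} M. Ledoux, Chaos of a Markov operator and the fourth moment condition,
\emph{Ann. Probab.} 40 (2012), 2439--2459.

\bibitem{Nag} N. Naganuma, Generalizations of the fourth moment theorem,
\emph{Probab. Math. Statist.} 42 (2022).

\bibitem{NP09} I. Nourdin and G. Peccati, Stein's method on Wiener chaos,
\emph{Probab. Theory Related Fields} 145 (2009), 75--118.

\bibitem{NPbook} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin
Calculus}, Cambridge University Press, 2012.

\bibitem{NZ} I. Nourdin and G. Zheng, Exchangeable pairs on Wiener chaos, in
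\emph{High Dimensional Probability VIII}, Birkh\"auser, 2019.

\bibitem{NuP} D. Nualart and G. Peccati, Central limit theorems for sequences of
multiple stochastic integrals, \emph{Ann. Probab.} 33 (2005), 177--193.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University
Press, 2014.

\bibitem{Zheng} G. Zheng, A Peccati--Tudor type theorem for Rademacher chaoses,
\emph{ESAIM Probab. Stat.} 23 (2019).

\end{thebibliography}
\end{document}
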